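\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\uu}{\mathfrak u}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Coherent state transforms at infinite time]{Coherent state transforms at infinite time, chains of subgroups and unitary equivalence of K\"ahler and Bohr--Sommerfeld quantizations}
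\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact connected Lie group $G$ act holomorphically and in a Hamiltonian way on a compact K\"ahler manifold. We choose a chain of subgroups of $G$ and, for each of them, a convex invariant function of its moment map. The imaginary time flow of the sum of these functions is shown to give a smooth ray of K\"ahler polarizations, which converges to a mixed or real polarization. With the half-form correction, the generalized coherent state transforms converge to an isomorphism onto the Bohr--Sommerfeld quantization of the limit, and the inner products converge as well. Parallel transport for the quantum connection converges to a unitary isomorphism between the two quantizations. Planck's constant is fixed, and singular levels of the moment map are allowed. In particular, the K\"ahler and Gelfand--Cetlin quantizations of unitary and orthogonal flag manifolds are identified unitarily. Without half-forms, all Gelfand--Cetlin vectors converge to delta sections, including those attached to singular fibers.
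\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hilbert space that geometric quantization attaches to a symplectic manifold is built from a polarization. A central problem of the subject is to identify, by geometrically defined unitary maps, the spaces obtained from different polarizations. For K\"ahler and real polarizations one often knows only that the dimensions agree, as in the work of Guillemin and Sternberg on the Gelfand--Cetlin system \cite{GS2}.

The model for a complete answer is Hall's coherent state transform (CST) for the cotangent bundle of a compact group \cite{Ha2}. It lifts a Hamiltonian flow in imaginary time, and this observation leads to generalized CSTs \cite{KMN1}. Mour\~ao, Nunes and Pereira \cite{MNP} combined two such flows on $T^*G$, attached to $G$ and to a maximal torus, and obtained new K\"ahler structures and unitary partial CSTs. Infinite time limits have been studied for toric manifolds \cite{BFMN,KMN2,MNPW,WY} and for K\"ahler manifolds with a torus action \cite{LW1,LW2}. For non-abelian groups they have been studied on cotangent bundles of groups and symmetric spaces \cite{BHKMN,BFHMN,FHMN}, where harmonic analysis provides explicit formulas. A program linking representations to geometric cycles in general Hamiltonian $G$-spaces is outlined in \cite{BHKMN}. By a different method, based on toric degenerations, holomorphic sections can be made to converge to delta sections on regular Bohr--Sommerfeld fibers \cite{HK,HHK}. There each section is normalized separately in $L^1$.

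In this paper, we treat an arbitrary compact K\"ahler Hamiltonian $G$-manifold and an arbitrary chain $G=G_1\supset\dots\supset G_m$ of closed connected subgroups. The flow of a sum of convex invariant functions of the moment maps gives K\"ahler polarizations for all positive imaginary times (Theorem \ref{kahler}), and these converge to a mixed or real polarization $\PP_\infty$ (Theorem \ref{limitpol}). We construct an explicit isomorphism $U_\infty$ from the half-form K\"ahler quantization onto the quantization in $\PP_\infty$ (Theorem \ref{iso}). The main results are Theorems \ref{main} and \ref{unitary}. They say that the generalized CSTs converge to $U_\infty$, together with the inner products, and that \emph{parallel transport along the ray converges to a unitary isomorphism between the K\"ahler and the Bohr--Sommerfeld quantizations}.

For $m=1$ this bears on Hall's question of when quantization commutes unitarily with reduction \cite[Open Problem 9]{Ha1}. For reduction at zero, the half-form reduction map is known to be bijective for small $\hbar$ and to become unitary as $\hbar\to0$ \cite{HaK,Li}. We show that, at the $\rho$-shifted levels, it is bijective with no condition on $\hbar$ and becomes unitary along the ray. For toric manifolds, unitarity at infinite time is the subject of \cite{MNPW}. For the Gelfand--Cetlin chains, $\PP_\infty$ is real, and we obtain a unitary form of the correspondence of \cite{GS2}. Along our ray, the uncorrected Gelfand--Cetlin vectors also converge to delta sections on the singular fibers, a property left open for the family constructed in \cite[Section 2]{HK}. Finally, we extend the results to $T^*G$.

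The key point is that the flow acts on each tangent space through non-negative quadratic Hamiltonians. These preserve positive Lagrangian subspaces, as in H\"ormander's Mehler formula \cite{Ho}, and their zero point energy is the $\rho$-shift. This gives estimates that are uniform across all singular strata. The torus action that appears in the limit is that of Thimm's method \cite{GS2,GS3}, and the limit is related to symplectic contraction \cite{HMM}. The surjectivity of $U_\infty$ uses weight estimates along unstable strata, in the spirit of \cite{Te}, and an inequality that Paradan and Vergne found for the index of Dirac operators \cite{PV}.

\begin{remark}
When a Bohr--Sommerfeld level is singular, its quantum states are defined to be the bounded holomorphic half-forms on the regular part of the reduced space. On a regular level boundedness is automatic.
\end{remark}

\section{Geometry of Hamiltonian $G$-manifolds}

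\subsection{Preliminaries}\label{prel}

Let $(M,\omega,J)$ be a compact connected K\"ahler manifold of complex dimension $n$. Let $G$ be a compact connected Lie group acting by holomorphic isometries, with equivariant moment map $\mu\colon M\to\g$. Here $\g^*$ is identified with $\g$ by an invariant inner product. The action extends to $G_\C$. Our conventions are $\iota_{X_f}\omega=df$ and $a_M=X_{\la\mu,a\ra}$ for the generator of $a\in\g$. We extend $a\mapsto a_M$ complex linearly.

Fix a maximal torus $T$ and a closed positive chamber $\ttt_+$, with Weyl vector $\rho$. A vector has weight $\lambda\in\ttt$ if $a\in\ttt$ acts on it by $i\la\lambda,a\ra$. The orbit $\OO(\eta)$ of $\eta\in\ttt$ is K\"ahler, and the weights of $T^{1,0}_\eta\OO(\eta)$ are the roots $\alpha$ with $\la\alpha,\eta\ra>0$. Groups act on functions, forms and sections by push-forward. Thus, near a zero of $a_M$, there are holomorphic coordinates $z_i$, of weights $w_i$ for $a$, in which
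\begin{equation}\label{fixed}
\la\mu,a\ra=\mathrm{const}+\tfrac12\textstyle\sum w_i|z_i|^2+O(|z|^3).
\end{equation}

Let $(V,\omega)$ be a real symplectic vector space of dimension $2n$, and put $\kappa(v)=i\omega(v,\bar v)$ on $V_\C$. A Lagrangian $P\subset V_\C$ is \emph{positive}, or \emph{non-negative}, if $\kappa|_P$ is so. The positive ones are the spaces $V^{0,1}$ of compatible complex structures. Let $K_P$ be the line of $n$-forms annihilated by $P$. If $P$ is positive, the generators of $K_P$ are called \emph{positive forms}. Define a pairing of $n$-forms by
\[
2^{-n}i^{n^2}\,\Omega\wedge\overline{\Omega'}=(\Omega,\Omega')\,\omega^n/n!,
\]
and put $|\Omega|=(\Omega,\Omega)^{1/2}$ for positive $\Omega$. If $P$ is non-negative and $P'$ is positive, then $P\cap\overline{P'}=0$, so the pairing of $K_P$ with $K_{P'}$ is non-zero.

\begin{lemma}\label{linear}
Let $P$ be positive and let $\Omega$ generate $K_P$.

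\textup{(a)} Suppose that $q=\omega(N\cdot,\cdot)$ is a non-negative symmetric form on $V$. Then $e^{-\tau N}P$ is positive for $\im\tau\ge0$.

\textup{(b)} Let $W\subset V_\C$ be isotropic, with $\kappa|_W\le0$. Let $V'\subset V$ be a symplectic subspace with $W^\omega=W\oplus V'_\C$. Then the contraction of $\Omega$ with a basis of $W$ restricts to a positive form on $V'$, with kernel $P'=V'_\C\cap(P+W)$.
\end{lemma}

\begin{proof}
(a) Real times preserve $\kappa$. For $v(t)=e^{-itN}v$ we have $\frac d{dt}\kappa(v(t))=2q(v(t),\overline{v(t)})\ge0$.

(b) Since $P\cap W=0$, we have $\dim P'\ge n-\dim W$. If $0\ne v=p+w\in P'$, then $p\neq0$ and $\kappa(v)=\kappa(p)-\kappa(w)>0$. For two such vectors, $\omega(v,v')=\omega(p,p')=0$. So $P'$ is a positive Lagrangian of $V'_\C$, and counting dimensions gives $V'_\C+P+W=V_\C$. The contracted form is decomposable with kernel $P+W$, and the claim follows.
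\end{proof}

We will use the following form of the convexity and cross-section theorems \cite{LMTW,Sj}. The set $\Delta=\mu(M)\cap\ttt_+$ is a convex polytope. Its relative interior $\Delta^\circ$ lies in an open face $\sigma$ of $\ttt_+$, the \emph{principal face}, with centralizer $G_\sigma$. The set $Y=\mu^{-1}(\sigma)$ is a connected symplectic submanifold on which $[G_\sigma,G_\sigma]$ acts trivially. The set $GY\cong G\times_{G_\sigma}Y$ is open and dense in $M$, and $\mu\colon Y\to\Delta$ is an open map.

Recall also the local normal form of an effective Hamiltonian torus action on a connected manifold. In suitable Darboux coordinates around any point, the moment map is
\begin{equation}\label{normal}
\mathrm{const}+\bigl(v,\ \tfrac12\textstyle\sum_{i=1}^l w_i|z_i|^2\bigr),
\end{equation}
where the non-zero isotropy weights $w_i$ span the dual of the isotropy algebra. At a point of $Y$ over $\Delta^\circ$, openness of $\mu$ therefore gives a relation
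\begin{equation}\label{relation}
\textstyle\sum c_iw_i=0\qquad\text{with all }c_i\text{ positive integers.}
\end{equation}
Let $Y^\reg$ be the set where $\mu|_Y$ has maximal rank. It follows that $\mu(Y^\reg)=\Delta^\circ$, and that $Y^\reg$ meets each level over $\Delta^\circ$ in a dense subset.

Let $\uu\subset\g_\C$ be the sum of the root spaces of the roots that are positive on $\sigma$, and let $\rho^\sigma$ be half the sum of these roots. Then $\rho^\sigma$ lies in $\sigma$ and is the orthogonal projection of $\rho$ to the span of $\sigma$. At $y\in Y$,
\begin{equation}\label{split}
T_yM\otimes\C=(T_yY\otimes\C)\oplus\uu_M\oplus\overline{\uu_M}.
\end{equation}
The last two summands are $\omega$-orthogonal to the first, and $d\mu$ identifies them symplectically with $T^{1,0}\oplus T^{0,1}$ of $\OO(\mu(y))$. So Lemma \ref{linear}(b) applies to $W=\uu_M$ and $V'=T_yY$.

It shows that $\exp\uu$ acts locally freely near $Y$, with $Y$ as a transversal. As a local leaf space, $Y$ thus has a $T$-invariant complex structure, and by the same lemma $\omega|_Y$ is K\"ahler. Contraction with a fixed basis of $\uu$, followed by restriction, is an isomorphism of canonical bundles $\iota_\uu\colon K_M|_Y\to K_Y$. It raises weights by $2\rho^\sigma$. For $\eta\in\Delta^\circ$ we obtain the reduced K\"ahler orbifold
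\[
Y_\eta=(\mu^{-1}(\eta)\cap Y^\reg)/T.
\]

\subsection{Hamiltonians attached to a chain of subgroups}

Let $G=G_1\supset\dots\supset G_m$ be closed connected subgroups. A subscript $j$ marks the objects attached to the action of $G_j$ on $M$, and we often omit it for $j=1$. Let $I_j(x)$ be the dominant element conjugate to $\mu_j(x)$, and put $I=(I_1,\dots,I_m)$. This map is continuous on $M$. On the dense open set $M^\circ=\bigcap_j G_jY_j$ it is smooth, and it is the moment map of a torus action \cite{GS2,GS3}. For $a$ in the span of $\sigma_j$, the flow of $\la I_j,a\ra$ is $ky\mapsto ke^{ta}y$, where $k\in G_j$ and $y\in Y_j$. This flow preserves $\mu_j$.

Let $M^\reg\subset M^\circ$ be the set where $dI$ has its maximal rank $r$, and put $Z_\xi=I^{-1}(\xi)\cap M^\reg$. We will argue by induction on $m$, passing from $M$ to a coadjoint orbit of $G$ with the chain $G_2\supset\dots\supset G_m$. For the empty chain, $I$ is constant.

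\begin{lemma}\label{tower}
For $\eta\in\mu(Y)$ and $j\geq2$, the principal face of $G_j$ on $\OO(\eta)$ is $\sigma_j$. For $k\in G$ and $y\in Y$, one has $ky\in M^\reg$ if and only if $y\in Y^\reg$ and $k\mu(y)\in\OO(\mu(y))^\reg$. The set $M^\circ$ is connected. If $\xi\in I(M^\reg)$, then $Z_\xi$ is dense in the compact set $I^{-1}(\xi)\subset M^\circ$.
\end{lemma}

\begin{proof}
The orbits $\OO(\eta)$, $\eta\in\mu(Y)$, are equivariantly diffeomorphic, so $G_j$ has the same generic stabilizer on all of them. By the cross-section theorem, the derived algebra of this stabilizer determines the dimension of the principal face. These faces all lie in $\overline{\sigma_j}$ and one of them is $\sigma_j$. Hence they all equal $\sigma_j$.

The maximal rank of $I_2$ on $\OO(\eta)$ is the codimension of the generic stabilizer in $(G_2)_{\sigma_2}$, so it does not depend on $\eta$. Next, $d\mu$ maps $\ker dI_1$ onto the tangent space of the orbit. Therefore the rank of $I$ at $ky$ is the rank of $\mu|_Y$ at $y$ plus the rank of $(I_2,\dots,I_m)$ on the orbit at $k\mu(y)$. By induction, the maximum of the last rank does not depend on the orbit. This gives the description of $M^\reg$.

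The preimage of $M^\circ$ in $G\times Y$ is open, and by induction it projects onto $Y$ with connected fibers. So it is connected. The density statement follows by induction from the one for $Y^\reg$.
\end{proof}

The torus that acts effectively on $M^\circ$ has dimension $r$. We write it as $\R^r/\mathbb Z^r$, with generators $X_1,\dots,X_r$. Their Hamiltonians $I^1,\dots,I^r$ are coordinates on the affine hull of $I(M)$. Let $M_\xi$ be the quotient of $Z_\xi$ by this torus. Let $\nu_\xi$ be the measure on $Z_\xi$ obtained by dividing $\omega^n/n!$ by $dI^1\cdots dI^r$. It projects to the Liouville measure of $M_\xi$.

Now let $h_j$ be a smooth invariant function on $\g_j$ with positive definite Hessian. Put
\[
h(I)=\sum_j h_j\circ\mu_j,\qquad u_j=\nabla h_j\circ\mu_j,\qquad N_jv=\bigl(\Hess h_j\cdot d\mu_j(v)\bigr)_M\quad(v\in TM).
\]
Invariance gives
\begin{equation}\label{hess}
\Hess h_j(\eta)\,[a,\eta]=[a,\nabla h_j(\eta)].
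\end{equation}
Taking root vectors for $a$, we see that $\nabla h_j$ maps each open face of the chamber into itself. For $\tau=(\tau_1,\dots,\tau_m)\in\C^m$ define
\[
g_\tau(x)=e^{\tau_mu_m(x)}\cdots e^{\tau_1u_1(x)},\qquad A_\tau(x)=g_\tau(x)\cdot x,\qquad B_\tau=e^{\tau_1N_1}\cdots e^{\tau_mN_m}.
\]
A single complex number $\tau$ will stand for $(\tau,\dots,\tau)$.

\begin{lemma}\label{flow}
For real $\tau$, the map $A_\tau$ is the composition of the time $\tau_j$ flows of the commuting Hamiltonians $h_j\circ\mu_j$, and $g_\tau(x)^{-1}_*\,dA_\tau=B_\tau$ at $x$. The form $\omega(N_j\cdot,\cdot)$ is symmetric and non-negative. At every point of $M$, the non-zero eigenvalues of $iN_j$, with multiplicities, are the non-zero numbers $\la\alpha,\nabla h_j(I_j)\ra$, where $\alpha$ runs over the roots of $G_j$.
\end{lemma}

\begin{proof}
The flow $\phi_j$ of $h_j\circ\mu_j$ preserves $\mu_j$, so $\phi_j^t(x)=e^{tu_j(x)}x$. It commutes with $G_j$, which gives the first claim. Fix $x$ and put $a_j=u_j(x)$. Then $e^{-ta_j}\phi_j^t$ is the flow of $h_j\circ\mu_j-\la\mu_j,a_j\ra$. This function has a critical point at $x$, with Hessian
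\[
\Hess h_j(d\mu_j\,\cdot,d\mu_j\,\cdot)=\omega(N_j\cdot,\cdot).
\]
Hence the derivative of that flow at $x$ is $e^{tN_j}$. By equivariance,
\[
g_\tau(x)^{-1}\circ A_\tau=(e^{-\tau_1a_1}\phi_1^{\tau_1})\circ\dots\circ(e^{-\tau_ma_m}\phi_m^{\tau_m}),
\]
and the formula for $dA_\tau$ follows. Finally, $N_j$ is a composition $T_xM\to\g_j\to T_xM$. By \eqref{hess}, the composition in the other order is $a\mapsto[a,a_j]$. The two have the same non-zero eigenvalues.
\end{proof}

On $M^\circ$ we write $N_j=S_j+F_j$, where $\omega(F_j\cdot,\cdot)=\Hess h_j(dI_j\,\cdot,dI_j\,\cdot)$. Consider the splitting \eqref{split} for $G_j$. By \eqref{hess}, the operator $iS_j$ vanishes on $TY_j$, and it acts by $\la\alpha,\nabla h_j(I_j)\ra$ on the vector generated by a root vector for $\alpha$.

For $j'\ge j$, the operators $S_{j'}$ and $F_{j'}$ factor through $d\mu_j$ and take values tangent to the $G_j$-orbits. So their products with $F_j$ vanish in both orders. Therefore, on $M^\circ$,
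\begin{equation}\label{jordan}
B_\tau=e^{\tau S_1}\cdots e^{\tau S_m}(1+\tau F),\qquad F=\sum_{a,b}\mathsf H_{ab}\,X_a\otimes dI^b,\qquad\tau\in\C,
\end{equation}
where $\mathsf H>0$ is the Hessian of $h$ in the coordinates $I^1,\dots,I^r$.

\section{Polarizations generated by the Hamiltonian flow}

\subsection{The K\"ahler polarizations $\PP_\tau$}

Let $\PP_0=T^{0,1}M$ and $\PP_\tau=B_\tau^{-1}\PP_0$.

\begin{theorem}\label{kahler}
Suppose that $\im\tau_j\ge0$ for all $j$. Then $A_\tau$ is a diffeomorphism of $M$, and $J_\tau=A_\tau^*J$ is a K\"ahler structure for $\omega$ with antiholomorphic tangent bundle $\PP_\tau$.
\end{theorem}

\begin{proof}
The $(1,0)$-components of $g_\tau(x)_*^{-1}dA_\tau(v)$ and of $B_\tau v$ are entire functions of $\tau$. By Lemma \ref{flow} they agree for real $\tau$, hence for all $\tau$. Thus $dA_\tau(v)\in\PP_0$ if and only if $v\in\PP_\tau$. By Lemma \ref{linear}(a), $\PP_\tau$ is a positive Lagrangian. It contains no non-zero real vector, so $dA_\tau$ is injective. Therefore $A_\tau$ is a covering map. It is homotopic to the identity, so it has degree one.
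\end{proof}

Since $A_\tau$ is the analytic continuation of a Hamiltonian flow, the forms $(A_{it}^{-1})^*\omega$, $t\ge0$, make up a smooth Mabuchi geodesic ray \cite{Do,MN}.

\subsection{The limit polarization $\PP_\infty$}

From now on, $t$ lies in the sector $|\arg t|\le\pi/4$. Consider the operator on $n$-forms
\[
R_t=\exp\Bigl(-2t\sum_j\la\rho_j,\nabla h_j(I_j)\ra\Bigr)\,B_{it}^*,
\]
which maps $K_M$ onto $K_{\PP_{it}}$. On $Y_j$, let $R^{(j)}$ be the projection of $n$-forms onto the summand $\det((\uu_j)_M)^*\otimes\Lambda^\bullet T^*Y_j$ determined by \eqref{split}. Extend it to $G_jY_j$ by equivariance. It preserves positive forms, by Lemma \ref{linear}(b) and because $\kappa>0$ on $\overline{(\uu_j)_M}$. On $M^\circ$ we put
\[
R=R^{(m)}\cdots R^{(1)},\qquad R_\infty\Omega=i^r\,dI^1\wedge\dots\wedge dI^r\wedge\iota_{X_r}\cdots\iota_{X_1}R\Omega .
\]
Neither operator depends on the functions $h_j$.

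\begin{lemma}\label{estimates}
There are constants $C,p$ such that $\|R_t\|\le C(1+|t|)^p$ on all of $M$. On each compact subset of $M^\circ$ there is $c>0$ such that, uniformly as $t\to\infty$,
\[
R_t=(1+itF)^*R+O(e^{-c|t|}),\qquad t^{-r}R_t\longrightarrow(\det\mathsf H)\,R_\infty .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{flow}, the derivation induced by $iN_j$ on $n$-forms has real spectrum, bounded above by $2\la\rho_j,\nabla h_j(I_j)\ra$. So $R_t$ is a product of operators $e^{tL}$, with $L$ uniformly bounded and with spectrum in $(-\infty,0]$. Put $L$ in triangular form in a unitary basis. The perturbation series of $e^{tL}$ in the strictly triangular part is finite, and this gives the polynomial bound.

For the derivation induced by $iS_j$, the number $2\la\rho_j,\nabla h_j(I_j)\ra$ is the largest eigenvalue, and $R^{(j)}$ is its spectral projection. The gap below it is locally bounded away from zero. So \eqref{jordan} gives the first asymptotic formula. For the second, note that $dI^b(X_a)=0$, so that $(1+itF)^*=\prod_a\bigl(1+it\sum_b\mathsf H_{ab}\,dI^b\wedge\iota_{X_a}\bigr)$.
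\end{proof}

On $M^\reg$, let $\red\Omega$ be the restriction of $\iota_{X_r}\cdots\iota_{X_1}\Omega$ to $\ker dI$. By Lemma \ref{linear}(b), $\red$ takes positive forms to positive forms on the tangent spaces of $M_\xi$. We use the same symbol for $Y$ and for coadjoint orbits.

\begin{theorem}\label{limitpol}
As $t\to\infty$, the polarizations $\PP_{it}$ converge, locally uniformly on $M^\reg$, to a polarization $\PP_\infty$ that does not depend on the $h_j$. Let $\xi=(\xi_1,\xi')\in I(M^\reg)$ and $\OO=\OO(\xi_1)$. Then
\[
M_\xi=Y_{\xi_1}\times\OO_{\xi'},
\]
so that, inductively, $M_\xi$ is a product of K\"ahler orbifolds. Along $Z_\xi$, the polarization $\PP_\infty$ is the preimage of $T^{0,1}M_\xi$.
\end{theorem}

\begin{proof}
Let $\Omega$ generate $K_M$. On $M^\reg$ the form $R_\infty\Omega$ is non-zero. By Lemma \ref{estimates}, $\PP_{it}$ converges to its kernel, which is the kernel of $\red R\Omega$ in $\ker dI\otimes\C$.

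The product decomposition is $ky\mapsto([y],[k\xi_1])$, by Lemma \ref{tower}. Let $\epsilon\in(K_\OO)_{\xi_1}$ be dual to the chosen basis of $\uu$. We claim that at $ky$, up to a non-zero constant,
\begin{equation}\label{product}
\red R\Omega=\red(\iota_\uu k^*\Omega)\wedge\red R^\OO(k_*\epsilon),
\end{equation}
where $R^\OO$ is the operator $R$ of $\OO$. This implies the remaining assertions.

To prove the claim, first reduce with respect to $I_1$ alone. The reduced space is $Y_{\xi_1}\times\OO$, and $R^{(1)}\Omega$ reduces to $\pm\red(\iota_\uu k^*\Omega)\wedge k_*\epsilon$. For $j\ge2$, the operator $S_j$ preserves $\ker dI_1$, kills its null directions, and induces $0\oplus S_j^\OO$ on the quotient. So this first reduction intertwines $(e^{itS_j})^*$, and hence $R^{(j)}$, with the corresponding operator of $\OO$. The remaining reduction takes place in the factor $\OO$.
\end{proof}

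\section{Quantum theory}

\subsection{Quantization with respect to $\PP_\tau$}

Let $\LL$ be an equivariant Hermitian line bundle with a connection of curvature $-2i\omega$, on whose sections $a\in\g$ acts by Kostant's formula $-\nabla_{a_M}+2i\la\mu,a\ra$. We assume given an equivariant line bundle $E$ with an equivariant isomorphism
\begin{equation}\label{half}
E^2\cong\LL\otimes K_M .
\end{equation}
Locally, $E=L\otimes\sqrt{K_M}$ for a prequantum bundle $L$. Neither factor needs to exist globally.

The non-negative Lagrangians at a point form a contractible set. So $E$ extends canonically to a family of square roots $E_P$ of $\LL\otimes K_P$, whose elements we write as $\ell\otimes\sqrt\Omega$. The half-form pairing is
\[
\la\ell\otimes\sqrt\Omega,\ell'\otimes\sqrt{\Omega'}\ra=\la\ell,\ell'\ra\,(\Omega,\Omega')^{1/2}.
\]
Pairings are linear in the first variable. All square roots, including the lifts $\sqrt{B_\tau^*}$ and $\sqrt{R_t}$ to half-forms, are fixed by continuity.

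Let $\HH_\tau$ be the space of $J_\tau$-holomorphic sections of $E_{\PP_\tau}$, with the inner product $\int_M\la\cdot,\cdot\ra\,\omega^n/n!$. The group $G_\C$ acts on $E$ and on $\HH_0$. For $s\in\HH_0$, put
\begin{equation}\label{W}
(W_\tau s)(x)=e^{i\sum_j\tau_j(\la\mu_j,u_j\ra-h_j\circ\mu_j)(x)}\,\sqrt{B_\tau^*}\,\bigl[(g_\tau(x)^{-1}\cdot s)(x)\bigr].
\end{equation}
For real $\tau$, Kostant's formula and Lemma \ref{flow} show that $W_\tau$ is the pull-back by the prequantum lift of $A_\tau$.

\begin{proposition}\label{Wiso}
If $\im\tau_j\ge0$ for all $j$, then $W_\tau\colon\HH_0\to\HH_\tau$ is a linear isomorphism.
\end{proposition}

\begin{proof}
Formula \eqref{W} comes from a smooth isomorphism $A_\tau^*E\to E_{\PP_\tau}$. By the proof of Theorem \ref{kahler}, its square is the product of the pull-back of $n$-forms, which is holomorphic, and an isomorphism $A_\tau^*\LL\to\LL$. To see that the latter is holomorphic, take a non-zero holomorphic section $\ell$ of a positive power of $\LL$. Its image $\ell_\tau$ is entire in $\tau$. The equation $\nabla_{B_\tau^{-1}v}\ell_\tau=0$, for $v\in\PP_0$, holds for real $\tau$ and hence for all $\tau$. So the isomorphism is holomorphic on a dense set, and therefore everywhere.
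\end{proof}

\subsection{Reduction of half-forms}

This subsection concerns the single group $G$. For $\eta\in\Delta^\circ$, let $\HH(Y_\eta)$ be the space of continuous sections $f$ of $E$ over $\mu^{-1}(\eta)\cap Y^\reg$ for which the $\LL$-valued form $\red(\iota_\uu f^2)$ is smooth, $d^\nabla$-closed and of bounded norm. Closedness says that this form is covariantly constant along the orbits and holomorphic on $Y_\eta$. So $\HH(Y_\eta)$ is the half-form quantization of $Y_\eta$. By Kostant's formula, its elements have weight $\eta-\rho^\sigma$ under $G_\sigma$.

\begin{theorem}\label{QR}
Let $\lambda$ be a dominant weight and put $\eta=\lambda+\rho^\sigma$. The space of highest weight vectors of weight $\lambda$ in $\HH_0$ is zero unless $\lambda\in\overline\sigma$ and $\eta\in\Delta^\circ$. In that case, restriction maps it isomorphically onto $\HH(Y_\eta)$.
\end{theorem}

\begin{proof}
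Since $\la\mu,\uu\ra=0$ on $Y$, local $\uu$-invariant holomorphic sections of $\LL$ restrict to holomorphic sections on $Y$. Hence $s\mapsto\iota_\uu s^2$ identifies local $\uu$-invariant holomorphic sections of $E$ with holomorphic half-forms $s_Y$ on $Y$, and weights increase by $\rho^\sigma$.

\emph{Step 1: the conditions on $\lambda$, and injectivity.} Let $s\ne0$ be a highest weight vector. Then $s_Y\ne0$. As $[G_\sigma,G_\sigma]$ acts trivially on $E|_Y$, we get $\lambda\in\overline\sigma$ and hence $\eta\in\sigma$. Suppose that $\la\mu,a\ra$, with $a\in\ttt$, attains its minimum over $Y$ at $y$. The weights $w_i$ in \eqref{fixed}, for $Y$ at $y$, are then non-negative. A non-zero Taylor coefficient of $s_Y$ gives
\[
\la\eta,a\ra=\la\mu(y),a\ra+\textstyle\sum_i(n_i+\frac12)w_i,\qquad n_i\ge0 .
\]
So $\la\eta,a\ra$ equals the minimum if $\la\mu,a\ra$ is constant on $Y$, and exceeds it otherwise.

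The first case shows that $\eta$ is in the affine hull of $\Delta$. If $\eta\notin\Delta^\circ$, a segment from $\Delta^\circ$ to $\eta$ meets the relative boundary of $\Delta$ at a point of $\sigma\cap\Delta=\mu(Y)$. A supporting functional at this point contradicts the second case. Thus $\eta\in\Delta^\circ$.

The restriction of $s$ lies in $\HH(Y_\eta)$, because $\mu^{-1}(\eta)$ is compact. It is non-zero, because the local $T_\C$-orbits through $Z=\mu^{-1}(\eta)\cap Y^\reg$ fill an open subset of $Y$.

\emph{Step 2: extension to a neighborhood of $\mu^{-1}(\eta)$.} Let $f\in\HH(Y_\eta)$. The parabolic group $P_\sigma=(G_\sigma)_\C\exp\uu$ is the stabilizer of $-\eta\in\OO(-\eta)$, and $\lambda$ defines a character $e^\lambda$ of it. Following \cite{GS1}, put
\[
f(py)=e^{-\lambda}(p)\,p\cdot f(y),\qquad p\in P_\sigma,\quad y\in Z .
\]
To see that this is well defined, suppose that $py\in Z$, and write $p=ke^{ia}$ with $k\in G$ and $a\in\g$. The moment map of $M\times\OO(-\eta)$ vanishes at both ends of the gradient line $e^{i\theta a}(y,-\eta)$, $0\le\theta\le1$. So $a$ fixes $(y,-\eta)$, and $k\in G_\sigma$. The claim now follows from the $G_\sigma$-equivariance of $f$. The set $P_\sigma Z$ is open. The extension is holomorphic there, since on the leaf space $Y$ it is locally pulled back from $Y_\eta$.

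Let $y_0\in\mu^{-1}(\eta)\setminus Z$. Linearizing the action of the stabilizer, choose holomorphic coordinates $(z',z_1,\dots,z_l)$ on $Y$ at $y_0$ as follows. The algebra $\ttt$ acts on $z'$ by translations, and $z_i$ has the non-zero isotropy weight $w_i$, extended by zero on a complement of the isotropy algebra. Choose also a holomorphic frame $\ell$ of $\LL|_Y$ of weight $2\eta$. Where $f$ is defined, write
\[
\iota_\uu f^2=\varphi^2\,\ell\otimes dz'\wedge dz_1\wedge\dots\wedge dz_l .
\]
The function $\psi=\varphi^2z_1\cdots z_l$ is invariant. It is bounded on $Z$ near $y_0$. Indeed, $\red$ multiplies norms by the volume of a basis of generators, and this volume is at least a constant times $|z_1\cdots z_l|$.

By the \L ojasiewicz inequality, a descending gradient line of $|\mu-\eta|^2$ in $Y$ that starts near $y_0$ stays near $y_0$ and converges to a point of $\mu^{-1}(\eta)$ (see \cite{Le}). Such a line is tangent to the local $T_\C$-orbits. So the invariant monomial $\prod z_i^{c_i}$ given by \eqref{relation} is constant along it. If the line starts where $z_1\cdots z_l\ne0$, its limit therefore lies in $Z$, and the whole line lies in $P_\sigma Z$.

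Hence $\psi$ is defined and bounded near $y_0$ off the coordinate hyperplanes. This gives $|\varphi|\le C|z_1\cdots z_l|^{-1/2}$, so the singularities of $\varphi$ are removable. By equivariance, $f$ extends holomorphically to a $P_\sigma$-invariant neighborhood of $\mu^{-1}(\eta)$ in $M$. The local extensions agree because $P_\sigma Z$ is dense in this neighborhood.

\emph{Step 3: the unstable strata.} Put $\gamma=\lambda+\rho$ and $\widetilde M=M\times\OO(-\gamma)$, with moment map $\Phi$. Let $\widetilde E$ be the product of $E$ with the homogeneous line bundle whose fiber at $-\gamma$ has weight $-\lambda$. It satisfies \eqref{half} on $\widetilde M$. The stabilizer of $-\gamma$ in $G_\C$ is the Borel subgroup. So $f$ defines an invariant holomorphic section $\tilde f$ of $\widetilde E$ on a $G_\C$-invariant open set, and it suffices to extend $\tilde f$ to $\widetilde M$.

The domain of $\tilde f$ contains the minimum set of $|\Phi|^2$. Indeed,
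\[
|\mu(x)-\gamma|\ge|I_1(x)-\gamma|\ge|\eta-\gamma|,
\]
because $\eta$ is the projection of $\gamma$ to the span of $\sigma$. As $\gamma$ is regular, equality holds throughout only when $\mu(x)=\eta$.

We use Kirwan's stratification of $\widetilde M$ by the gradient flow of $|\Phi|^2$ \cite[Sections 4 and 6]{Ki}. The strata are finitely many $G_\C$-invariant complex submanifolds, and the boundary of each lies in strata with larger critical value. The only open stratum is that of the minimum. Let $c$ be a critical point in a stratum $\mathcal S$, and put $\beta=\Phi(c)$. Then $\beta$ fixes $c$, and we take coordinates \eqref{fixed} for $\beta$. Let $\mathfrak n\subset\g_\C$ be the sum of the root spaces on which $\beta$ is positive. Near $c$, the action identifies $\mathcal S$ with a neighborhood of the origin in
\[
\exp\mathfrak n\times\{z_i=0\text{ whenever }w_i<0\}.
\]

Gradient lines stay in $G_\C$-orbits, so $\tilde f$ is defined on the open stratum. We extend it across the other strata in order of increasing critical value. In codimension at least two, Hartogs' theorem applies. In codimension one, it suffices by invariance to extend $\tilde f$ near each critical point $c$.

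So let $\mathcal S$ have codimension one. We may assume that $c=(x,-\gamma)$. Then $\beta$ and $\zeta=\mu(x)=\beta+\gamma$ lie in $\ttt$. The negative weights $w_i$ are the numbers $-\la\alpha,\beta\ra$, for the roots $\alpha$ of $\mathfrak n$, and the weight of one normal coordinate $z_0$. Restrict $\tilde f$ to the coordinate subspace transverse to $\mathfrak n\cdot c$, and expand it in a Laurent series in $z_0$. We use a frame of $\widetilde E$ of weight $|\beta|^2+\frac12\sum w_i$. Every term with a pole then has weight at least
\[
\mathsf d=|\beta|^2+\frac12\sum_i|w_i|-\sum_{\alpha>0}|\la\alpha,\beta\ra| .
\]
Since $\tilde f$ has weight zero and is $\mathfrak n$-invariant, it extends provided that $\mathsf d>0$.

\emph{Step 4: positivity of $\mathsf d$.} Let $\rho_\zeta$ be half the sum of the positive roots orthogonal to $\zeta$. For these roots, $|\la\alpha,\beta\ra|=\la\alpha,\gamma\ra$. The factor $\OO(-\gamma)$ contributes $|\la\alpha,\beta\ra|$ to $\sum|w_i|$ for every $\alpha>0$. The symplectic subspace $\g_\zeta^\perp\cdot x\cong T_\zeta\OO(\zeta)$ contributes the same for every $\alpha>0$ not orthogonal to $\zeta$. Let $2e\ge0$ be the remaining contribution. Then
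\[
\mathsf d=|\beta|^2-\la\rho_\zeta,\gamma\ra+e=|\beta+\rho_\zeta|^2+\la\rho_\zeta,\gamma-\rho_\zeta\ra+e .
\]
Every positive coroot is at least $1$ on $\gamma$, so $\gamma-\rho_\zeta$ is dominant for $\g_\zeta$. Thus $\mathsf d\ge0$, which is the inequality of \cite{PV}.

Suppose that $\mathsf d=0$. Then $e=0$ and $\gamma=\zeta+\rho_\zeta$. Each root $\alpha$ of $\mathfrak n$ gives one negative $w_i$ if $\la\alpha,\zeta\ra>0$, and one if $\la\alpha,\gamma\ra<0$. At least one of these conditions holds, because $\beta=\zeta-\gamma$. There are no other negative weights, because $e=0$. Hence the codimension of $\mathcal S$ is the number of roots with
\begin{equation}\label{bott}
\la\alpha,\zeta\ra>0>\la\alpha,\gamma\ra .
\end{equation}
Such a root has $\la\alpha,\rho_\zeta\ra<0$, so $\la\alpha,\delta\ra<0$ for some simple root $\delta$ of $\g_\zeta$. Then $\alpha^\vee+\delta^\vee$ is a coroot, and it is positive on $\zeta$. Its value on $\gamma$ is $\la\alpha^\vee,\gamma\ra+1\le0$, and this is non-zero because $\gamma$ is regular. We have found a second solution of \eqref{bott}, which contradicts codimension one.
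\end{proof}

\subsection{Quantization with respect to $\PP_\infty$}

For $\xi\in I(M^\reg)$, the map $\red\circ R$ identifies $K_M|_{Z_\xi}$ with the pull-back of $K_{M_\xi}$. Let $\HH(M_\xi)$ be the space of continuous sections $f$ of $E|_{Z_\xi}$ for which $\red R(f^2)$ is smooth, $d^\nabla$-closed and of bounded norm. These are the bounded $\PP_\infty$-polarized half-forms on $Z_\xi$. Non-zero ones can exist only on Bohr--Sommerfeld levels. We put
\[
\HH_\infty=\bigoplus_\xi\HH(M_\xi),\qquad\|f\|^2=\pi^{r/2}\int_{Z_\xi}|\red R(f^2)|\,d\nu_\xi ,
\]
the sum being orthogonal. Up to the overall constant $\pi^{r/2}$, this is the usual half-form inner product of the K\"ahler orbifolds $M_\xi$.

The isotypic projections of the groups $G_j$ commute. Hence there is an orthogonal decomposition $\HH_0=\bigoplus_\lambda\HH_0^\lambda$, where $\lambda=(\lambda_1,\dots,\lambda_m)$ runs over the sequences of highest weights that occur. By Theorem \ref{QR}, $\lambda_j\in\overline{\sigma_j}$. Put
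\[
\xi(\lambda)=(\lambda_1+\rho^{\sigma_1},\dots,\lambda_m+\rho^{\sigma_m}).
\]

For $a\in\g$, let $i\hat a$ be the operator by which $a$ acts on $\HH_0$. On the $\lambda_j$-isotypic subspace of $G_j$, the largest eigenvalue of $\hat u_j(x)$ is $\la\lambda_j,\nabla h_j(I_j(x))\ra$. Let $\Pi_j(x)$ be its spectral projection. If $x=ky$, with $k\in G_j$ and $y\in Y_j$, then $\Pi_j(x)$ projects onto the $k$-translates of highest weight vectors. So on $M^\circ$ it is smooth and independent of $h_j$. For $s\in\HH_0^\lambda$, define
\[
(\Pi s)(x)=\bigl(\Pi_1(x)\cdots\Pi_m(x)\,s\bigr)(x),\qquad U_\infty s=(\Pi s)|_{Z_{\xi(\lambda)}} .
\]

\begin{theorem}\label{iso}
Each $\xi(\lambda)$ lies in $I(M^\reg)$, and $U_\infty\colon\HH_0\to\HH_\infty$ is a linear isomorphism.
\end{theorem}

\begin{proof}
We use induction on $m$, the empty chain being trivial. Let $\xi=(\xi_1,\xi')\in I(M^\reg)$, $\OO=\OO(\xi_1)$ and $\lambda_1=\xi_1-\rho^\sigma$. For a section $f$ over $Z_\xi$, write $f(k,y)=k^{-1}f(ky)\in E_y$. By Kostant's formula, the connection of $\LL$ pulls back to $\nabla+2i\la\xi_1,k^{-1}dk\ra$ on $G\times\mu^{-1}(\xi_1)$. Together with \eqref{product}, this shows that the conditions defining $\HH(M_\xi)$ separate in $k$ and $y$.

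In detail, let $0\ne f\in\HH(M_\xi)$. Each $f(k,\cdot)$ lies in $\HH(Y_{\xi_1})$, so $\lambda_1$ is a character of $G_\sigma$. The bundle $E_\OO=G\times_{G_\sigma}\C_{\lambda_1}$ satisfies \eqref{half} on $\OO$, and each $f(\cdot,y)$ lies in $\HH(\OO_{\xi'})\otimes E_y$. By induction,
\[
\textstyle\bigoplus_{\xi'}\HH(\OO_{\xi'})\cong H^0(\OO,E_\OO).
\]
This space is finite-dimensional and non-zero, so $\lambda_1$ is dominant by the Borel--Weil theorem. Conversely, products of sections of the two kinds lie in $\HH(M_\xi)$. Thus $\HH(M_\xi)=0$ unless $\lambda_1$ is a dominant weight, and in that case
\[
\HH(M_\xi)=\HH(Y_{\xi_1})\otimes\HH(\OO_{\xi'}).
\]

Let $V$ be the irreducible module of highest weight $\lambda_1$, with unit highest weight vector $v_0$. It is identified with $H^0(\OO,E_\OO)$ by $v\mapsto\la v,kv_0\ra$. For $\phi\in\operatorname{Hom}_G(V,\HH_0)$ and $v$ in a joint isotypic subspace of $V$,
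\[
(\Pi\phi(v))(k,y)=\phi(v_0)(y)\,\la\Pi_2\cdots\Pi_mv,\,kv_0\ra .
\]
Here $\Pi_2,\dots,\Pi_m$ are the projections of $\OO$ at $k\xi_1$, and by Lemma \ref{tower} the shifts for $\OO$ agree with those for $M$. So, on $\operatorname{Hom}_G(V,\HH_0)\otimes V$, the map $U_\infty$ is the tensor product of the restriction map of Theorem \ref{QR} and the map $U_\infty$ of $\OO$. That theorem and the induction hypothesis give both assertions.
\end{proof}

\section{Coherent state transforms and unitarity}

\subsection{The transforms $U_\tau$ at infinite time}

Let $Q$ be the operator on $\HH_0$ that acts on $\HH_0^\lambda$ by $h(\xi(\lambda))$. As in \cite{KMN1,MNP}, the generalized CST is
\[
U_\tau=W_\tau\circ e^{i\tau Q}\colon\HH_0\to\HH_\tau,\qquad\tau\in\C,\quad\im\tau\ge0 .
\]

\begin{theorem}\label{main}
For all $s,s'\in\HH_0$, as $t\to+\infty$,
\begin{equation}\label{gram}
\la U_{it}s,U_{it}s'\ra_{\HH_{it}}=\la U_\infty s,U_\infty s'\ra_{\HH_\infty}+O(t^{-1/4}).
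\end{equation}
Moreover, $U_{it}s$ converges to the distributional section defined by $U_\infty s$. That is, for $s\in\HH_0^\lambda$, $\xi=\xi(\lambda)$ and every continuous section $\chi$ of $E$,
\begin{equation}\label{delta}
\lim_{t\to+\infty}\int_M\la U_{it}s,\chi\ra\,\frac{\omega^n}{n!}=(2\pi)^{r/2}\int_{Z_\xi}\la\sqrt{R_\infty}\,U_\infty s,\chi\ra\,d\nu_\xi .
\end{equation}
\end{theorem}

\begin{proof}
We prove \eqref{gram} in the whole sector $|\arg t|\le\pi/4$, for the holomorphic function $\int_M\la U_{it}s,U_{i\bar t}s'\ra\,\omega^n/n!$. Let $s\in\HH_0^\lambda$ and $\xi=\xi(\lambda)$, and put
\[
D_\xi=h(\xi)-h(I)-\la\nabla h(I),\xi-I\ra\ \ge\ c\,|I-\xi|^2 .
\]
Everywhere on $M$ we have $\nabla h_j(I_j)\in\overline{\sigma_j}$, so this vector has the same inner product with $\rho_j$ and with $\rho^{\sigma_j}$. Hence \eqref{W} becomes
\begin{equation}\label{key}
U_{it}s=e^{-tD_\xi}\sqrt{R_t}\,s_t,\qquad s_t(x)=(C_1\cdots C_ms)(x),\qquad C_j=e^{t(\hat u_j(x)-\la\lambda_j,\nabla h_j(I_j(x))\ra)} .
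\end{equation}
The operator $C_j$ is a contraction on the $\lambda_j$-isotypic subspace, and it preserves the isotypic subspaces of the larger groups. So $s_t$ is uniformly bounded on $M$. On compact subsets of $M^\circ$ we have $s_t=\Pi s+O(e^{-c|t|})$.

For $s'\in\HH_0^{\lambda'}$, Lemma \ref{estimates} now gives, on all of $M$,
\begin{equation}\label{tail}
|\la U_{it}s,U_{i\bar t}s'\ra|\le C(1+|t|)^p\,e^{-\re t\,(D_{\xi(\lambda)}+D_{\xi(\lambda')})}.
\end{equation}
If $\lambda\ne\lambda'$, the integral is therefore exponentially small. If $\lambda=\lambda'$, then up to an exponentially small error we may insert a smooth cutoff, supported in $M^\circ$ and equal to $1$ near $I^{-1}(\xi)$.

Let $\Omega\in K_M$ have norm one. Let $J'$ be the complex structure defined by the positive form $R\Omega$, and put $\Gamma_{ab}=\omega(X_a,J'X_b)$. For real $t$ we have $(1+itF)^*R\Omega=(1+tJ'F)^*R\Omega$, and the real map $1+tJ'F$ has determinant $\det(1+t\mathsf H\Gamma)$. By Lemma \ref{estimates} and analytic continuation of this polynomial identity,
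\[
(R_t\Omega,R_{\bar t}\Omega)=|R\Omega|^2\det(1+t\mathsf H\Gamma)+O(e^{-c|t|}).
\]
The eigenvalues of $\mathsf H\Gamma$ are non-negative and bounded, so the determinant has modulus at least one. Also $|\red R\Omega|=|R\Omega|\sqrt{\det\Gamma}$. Taking square roots, we get
\[
(R_t\Omega,R_{\bar t}\Omega)^{1/2}=t^{r/2}\bigl(\sqrt{\det\mathsf H}\,|\red R\Omega|+O(|t|^{-1/2})\bigr).
\]
This holds uniformly on the support of the cutoff, if we set $|\red R\Omega|=0$ off $M^\reg$. The function $|\red R\Omega|$ is Lipschitz, since $\sqrt{\det\Gamma}$ is the length of $X_1\wedge\dots\wedge X_r$.

Now integrate over the fibers of $I$. By Lemma \ref{fiber} in the Appendix, we obtain
\[
t^{r/2}\int e^{-2tD_\xi}\Bigl(\pi^{-r/2}\sqrt{\det\mathsf H(\xi)}\,\la U_\infty s,U_\infty s'\ra+O\bigl(|I-\xi|^{1/2}+|t|^{-1/2}\bigr)\Bigr)\,dI^1\cdots dI^r ,
\]
where the integral is over a neighborhood of $\xi$ in $\R^r$. Since $2D_\xi=\mathsf H(\xi)(I-\xi,I-\xi)+O(|I-\xi|^3)$, Laplace's method gives \eqref{gram}.

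For \eqref{delta}, formula \eqref{key} and Lemma \ref{estimates} again allow us to insert the cutoff. On its support, $t^{-r}(R_t\Omega,\Omega)$ converges uniformly to $(\det\mathsf H)(R_\infty\Omega,\Omega)$. The square roots converge uniformly too. Indeed, they are small where the limit is small, and elsewhere the branch is fixed by continuity in $t$. This also fixes the branch of $\sqrt{R_\infty}$. Lemma \ref{fiber} and Laplace's method, now for $e^{-tD_\xi}$, give \eqref{delta}.
\end{proof}

\begin{remark}
For $m=1$, the structures $J_{it}$ are $G$-invariant and $\red R\,R_t=\red R$. So the reduced K\"ahler structures do not depend on $t$, and by \eqref{key} the reduction map of $(M,\omega,J_{it})$ is $U_\infty U_{it}^{-1}$. Theorem \ref{main} says that this map becomes unitary along the ray.
\end{remark}

\subsection{Unitarity of parallel transport to $\PP_\infty$}

The spaces $\HH_\tau$ form a Hermitian holomorphic vector bundle over the upper half-plane, whose holomorphic sections are generated by the $W_\tau s$. As in \cite{LS}, the \emph{quantum connection} is its Chern connection. Let $\mathcal T_t\colon\HH_0\to\HH_{it}$ be its parallel transport along the imaginary axis.

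\begin{theorem}\label{unitary}
There is a unitary isomorphism $\mathcal T_\infty\colon\HH_0\to\HH_\infty$ such that, for every $s\in\HH_0$, the sections $\mathcal T_ts$ converge to $\mathcal T_\infty s$ in the sense of \eqref{delta}.
\end{theorem}

\begin{proof}
Let $\mathsf G(t)=U_{it}^*U_{it}$. By Theorems \ref{main} and \ref{iso}, it converges to the invertible operator $U_\infty^*U_\infty$. We proved \eqref{gram} in a sector, so Cauchy's estimate gives $\dot{\mathsf G}=O(t^{-5/4})$. By \eqref{tail}, the commutator $[Q,\mathsf G]$ is exponentially small.

Real time acts unitarily. Hence $W_\tau^*W_\tau$ depends only on $t=\im\tau$, and it equals $\mathsf G_W=e^{tQ}\mathsf Ge^{tQ}$. A section $W_{it}b(t)$ is therefore parallel when $\dot b=-\frac12\mathsf G_W^{-1}\dot{\mathsf G}_Wb$. If we write $\mathcal T_t=U_{it}\mathsf C(t)$, this equation becomes
\[
\dot{\mathsf C}=-\tfrac12\,\mathsf G^{-1}\bigl(\dot{\mathsf G}+[Q,\mathsf G]\bigr)\,\mathsf C,\qquad\mathsf C(0)=1 .
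\]
The coefficient is integrable on $[0,\infty)$, so $\mathsf C(t)$ has an invertible limit $\mathsf C_\infty$. Put $\mathcal T_\infty=U_\infty\mathsf C_\infty$. It is bijective by Theorem \ref{iso}. It is isometric by \eqref{gram}, since each $\mathcal T_t$ is. The convergence follows from \eqref{delta}.
\end{proof}

\subsection{Gelfand--Cetlin systems and cotangent bundles}

Let $G_0\supset G_1\supset\dots\supset G_m$ be one of the chains
\[
U(N)\supset U(N-1)\supset\dots\supset U(1),\qquad SO(N)\supset SO(N-1)\supset\dots\supset SO(2),
\]
and take $h_j=\frac12|\cdot|^2$. These chains are multiplicity free \cite{GS2,GS3}: in a coadjoint orbit of $G_j$, the preimage of a coadjoint orbit of $G_{j+1}$ is empty or a single $G_{j+1}$-orbit. Likewise, the joint isotypic subspaces of an irreducible $G_0$-module $V_{\lambda_0}$ are lines. They are spanned by the Gelfand--Cetlin vectors $s^\lambda$.

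\begin{theorem}\label{GC}
\textup{(a)} Let $\sigma_0$ be any face with $\lambda_0\in\overline{\sigma_0}$, and let $M=\OO(\lambda_0+\rho^{\sigma_0})$, so that $\HH_0=V_{\lambda_0}$. Then $\PP_\infty$ is the real Gelfand--Cetlin polarization. Each $U_{it}s^\lambda$ converges to a non-zero delta section on the Lagrangian torus $I^{-1}(\xi(\lambda))$, and each corrected Bohr--Sommerfeld torus occurs exactly once. The map $\mathcal T_\infty$ is a unitary isomorphism from $V_{\lambda_0}$ onto the Bohr--Sommerfeld quantization.

\textup{(b)} Let $M=\OO(\lambda_0)$, with prequantum bundle $L$. Define $W_{it}$ on $H^0(M,L)=V_{\lambda_0}$ by \eqref{W} without the half-form factor. For every $\lambda$, the $J_{it}$-holomorphic sections $W_{it}s^\lambda/\|W_{it}s^\lambda\|_{L^1}$ converge weakly to the product of a probability measure on $I^{-1}(\lambda)$ and a covariantly constant unit section of $L$ over this fiber.
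\end{theorem}

\begin{proof}
(a) By Theorem \ref{limitpol} and multiplicity freeness, each $M_\xi$ is a point. So $Z_\xi$ is a Lagrangian torus, and it equals $I^{-1}(\xi)$ by Lemma \ref{tower}. Now apply Theorems \ref{iso}, \ref{main} and \ref{unitary}.

(b) The sections are holomorphic by the proof of Proposition \ref{Wiso}. As in \eqref{key}, $W_{it}s^\lambda$ is a positive constant times $e^{-t|I-\lambda|^2/2}s_t$, with $s_t$ uniformly bounded. The vector $s^\lambda$ determines submodules $V_{\lambda_0}\supset\dots\supset V_{\lambda_m}=\C s^\lambda$. Where $I_j=\lambda_j$, the largest eigenvalue of $\hat u_j$ on $V_{\lambda_j}$ is simple. So $s_t\to\Pi s^\lambda$ uniformly on a neighborhood of $I^{-1}(\lambda)$ in $M$, even if this fiber is singular.

The top eigenlines form the prequantum bundle $L_j\subset\OO(\lambda_j)\times V_{\lambda_j}$. On $I^{-1}(\lambda)$, the section $\Pi s^\lambda$ is the image of $s^\lambda$ under the orthogonal projections $L_m\to\dots\to L_0=L$. Each projection is a non-zero $G_{j+1}$-invariant holomorphic section of $L_j\boxtimes L_{j+1}^*$ over $\OO(\lambda_j)\times\overline{\OO(\lambda_{j+1})}$. By Kostant's formula, its norm attains its maximum on the zero level of the moment map. This level is a single orbit, and by the same formula the section is parallel along it. Hence $I^{-1}(\lambda)$ is non-empty, and on it $\Pi s^\lambda$ is parallel and of constant non-zero norm.

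It remains to show that the normalized measures $e^{-t|I-\lambda|^2/2}\omega^n$ converge. The map $I$ is semialgebraic. By \cite{CLR}, the integral of a polynomial over $\{|I-\lambda|<\varepsilon\}$ is a polynomial in globally subanalytic functions of $\varepsilon$ and their logarithms. Its average over this set is thus a bounded function of $\varepsilon$, definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. So it has a limit as $\varepsilon\to0$. Our measures are mixtures of these averages, with weights that concentrate at $\varepsilon=0$. They therefore converge on polynomials, and hence weakly.
\end{proof}

Finally, let $M=T^*G\cong G_\C$, with the complex structure given by $(x,y)\mapsto xe^{iy}$, the standard trivial bundles, and $G$ acting by right translations. For the chain $G\supset T$, with $h_1=\frac12|\cdot|^2$ and $h_2$ quadratic, $A_\tau$ is the map $A_{i+\tau_1,\tau_2}$ of \cite{MNP}.

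\begin{theorem}
On $T^*G$, take any chain and quadratic forms $h_j$. Then Theorems \ref{kahler} and \ref{limitpol} hold, and Theorems \ref{iso} and \ref{main} hold on each isotypic component of the left action. For $t_0>0$, parallel transport from $\HH_{it_0}$ converges on each such component. The limit extends to a unitary isomorphism onto the Hilbert sum $\HH_\infty$.
\end{theorem}

\begin{proof}
Here $\mu$ is proper, $\sigma$ is the open chamber, and $Y=Y^\reg\cong G\times\sigma$. The bundle $\LL$ has a nowhere vanishing holomorphic section. Three further uses of compactness must be replaced.

First, $A_\tau$ is a diffeomorphism. For one group, $\la\mu,u(x)\ra$ increases along $e^{itu(x)}x$, so convexity gives $h(\mu(A_{it}x))\ge h(\mu(x))$. If $t$ and $A_{it}x$ stay in compact sets, then so do $u(x)$ and $x=e^{-itu(x)}A_{it}x$. So the local diffeomorphism $A_{it}$ is properly homotopic to the identity, and is therefore a diffeomorphism. For a chain, apply this successively, transporting the complex structure and the complexified action at each step.

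Second, the left isotypic components of $\HH_0$ are the finite-dimensional spaces of matrix elements \cite{Ha2}. The space $Y_{\lambda+\rho}$ is a flag manifold for the left action. The restriction map of Theorem \ref{QR} is injective and equivariant, and by the Borel--Weil theorem its target is irreducible. So it is bijective. The later steps of the induction involve only compact orbits.

Third, $|a_M|^2\le C(1+|\mu|)|a|^2$, since this form is the Hessian of half the squared distance on $G_\C/G$. So \eqref{tail} holds with an additional power of $1+|\mu|$. This factor is absorbed by $D_\xi\ge c|I-\xi|^2$. The proofs of Theorems \ref{main} and \ref{unitary} then apply to each left isotypic component, and these components are mutually orthogonal at all times.
\end{proof}

\section{Appendix}

The following lemma controls integration across singular levels.

\begin{lemma}\label{fiber}
Let $\xi\in I(M^\reg)$. For a bounded measurable function $f$ supported in a fixed small neighborhood of $I^{-1}(\xi)$, put $\bar f(\eta)=\int_{Z_\eta}f\,d\nu_\eta$. Then $|\bar f|\le C\sup|f|$. If $f$ is continuous, then $\bar f$ is continuous at $\xi$. If $f$ is Lipschitz, then $\bar f(\eta)-\bar f(\xi)=O(|\eta-\xi|^{1/2})$.
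\end{lemma}

\begin{proof}
By a partition of unity, we may work in a chart \eqref{normal} centered at a point of $I^{-1}(\xi)$. Put $p_i=|z_i|^2/2$ and $w(p)=\sum w_ip_i$, and let $\Lambda$ be a right inverse of $w$. At a regular point with $z_i=0$, the restriction of $I$ to $\{z_i=0\}$ is still a submersion. So such points form a set of codimension two in each $Z_\eta$. Since $Z_\xi$ is dense in $I^{-1}(\xi)$, it follows that $\ker w$ contains a vector with positive entries.

Integrate $f$ over all variables other than $v$ and $p$. We obtain a compactly supported function $f_1(v,p)$ on $\{p\ge0\}$, which we extend by zero. Then
\[
\bar f\bigl(\xi+(v,\zeta)\bigr)=\mathrm{const}\int_{\ker w}f_1(v,p+\Lambda\zeta)\,dp .
\]
This gives the first bound. If $f$ is Lipschitz, then $f_1$ is H\"older of exponent $1/2$ on $\{p\ge0\}$. No $p_i$ vanishes identically on $\ker w$. So, within a bounded set, the conditions $p\ge0$ and $p+\Lambda\zeta\ge0$ differ on a set of measure $O(|\zeta|)$. This gives the last claim. The continuous case follows by uniform approximation.
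\end{proof}

\end{document}
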